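\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label={$(\roman*)$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\H{\mathbb{H}}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\i{\mathrm{i}}
\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Return of the Cole--Hopf transform: existence, uniqueness and breakdown of sub-game--perfect equilibria under mean--variance preferences}
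\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a sophisticated agent, who controls a drift at quadratic cost and whose criterion is non-linear in a conditional expectation, has a sub-game--perfect equilibrium. The horizon is arbitrary, and the payoffs are arbitrary bounded functionals of the path. When the criterion involves a function $G$ of one moment, the associated quadratic system of backward stochastic differential equations is linearised by the Sturm--Liouville equation $h''+G''h=0$. When it involves the variance of a Hilbert-valued payoff, the solutions are martingales in a cone of non-positive curvature. In both cases there is at most one equilibrium, and we find the necessary and sufficient condition on the range of the payoffs for one always to exist. For risk aversion $\gamma$ and payoffs in an interval of length $L$, it reads $\sqrt\gamma L<\pi$. The same mechanism yields Markovian equilibria of $N$-player games with strongly convex costs, and equilibria of path-dependent mean-field games. Finally, in a team averse to aggregate risk, the $N$-player equilibria converge when the horizon is below the shock time of the limiting problem, and cease to exist when it is above.

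\bigskip
\noindent{\bf Key words:} time inconsistency, mean--variance, sub-game--perfect equilibria, quadratic BSDE systems, disconjugacy, mean-field games.
\end{abstract}

\section{Introduction}

An agent whose criterion contains a variance, or another non-linear function of a conditional expectation, will later wish to revise the plan that looks best today. This paper asks when there is a plan that none of the agent's future selves wishes to revise, and whether there is only one. We answer both questions for drift control with quadratic cost, and draw the consequences for games with many players.

\medskip
Viewing the problem as a game between successive selves goes back to Strotz \cite{strotz}, and was formalised in continuous time by Ekeland and Lazrak \cite{EL}. Basak and Chabakauri \cite{BC} and Hu, Jin and Zhou \cite{HJZ} solved mean--variance portfolio and linear--quadratic problems, and Bj\"ork, Khapko and Murgoci \cite{BKM} derived a general system of equations for Markovian equilibria. For path-dependent problems, Hern\'andez and Possama\"i \cite{HP} replaced this system by backward stochastic differential equations (BSDEs). Relaxed equilibria for other forms of time inconsistency, such as non-exponential discounting, have recently been constructed in \cite{WYZZ,BWYZ,WZ}.

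\medskip
Our starting point is the work of Possama\"i and Rossato \cite{PR}. They characterise the equilibria of $N$-player and mean-field games with mean--variance type preferences by quadratic BSDE systems, and prove a convergence theorem. That theorem takes as hypotheses the existence of $N$-player equilibria, the existence and uniqueness of the mean-field equilibrium, and the well-posedness of an auxiliary system. Verifying such hypotheses is difficult already for one player. Quadratic systems are solvable for small data (Tevzadze \cite{Tev}), under diagonal or triangular structure conditions (Hu and Tang \cite{HT}, Jackson and \v Zitkovi\'c \cite{JZ}), and in Markovian models with {\it a priori} bounds and a Lyapunov function (Xing and \v Zitkovi\'c \cite{XZ}). In general they may have no solution (Frei and dos Reis \cite{FR}). Wang \cite{Wang} has just shown that the system of a time-consistent two-player game is solvable for all bounded data, but may have several solutions. The mean--variance system turns out to behave in the opposite way.

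\medskip
Consider an agent who chooses the drift $\alpha$ of a Brownian motion, and whose self at time $t$ evaluates a bounded payoff $\xi$ by
\begin{equation}\label{eq:MV}
\E^\alpha_t\bigg[\xi-\frac12\int_t^T|\alpha_s|^2\d s\bigg]-\frac\gamma2\Var^\alpha_t(\xi).
\end{equation}
If $Y$ is the equilibrium value and $m$ the expected payoff in equilibrium, we show that
\begin{equation}\label{eq:CH}
\exp\big(Y_t+\i\sqrt\gamma\,m_t\big)=\E_t\big[\exp\big((1+\i\sqrt\gamma)\xi\big)\big],
\end{equation}
where the right-hand side is computed under the \emph{uncontrolled} measure. For $\gamma=0$ this is the classical logarithmic transformation. For $\gamma>0$, an equilibrium exists exactly when the complex martingale in \eqref{eq:CH} stays away from the origin and its continuous argument can be chosen to end at $\sqrt\gamma\,\xi$. This happens for all payoffs in an interval of length $L$ if and only if $\sqrt\gamma L<\pi$. The same linearisation works for an arbitrary $C^2$ function $G$ of one moment, with $\e^{\i\sqrt\gamma m}$ replaced by a complex solution of $h''+G''h=0$. The condition $\sqrt\gamma L<\pi$ then becomes the disconjugacy of this equation.

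\medskip
For the variance of a payoff with values in a Hilbert space, which covers mean--Gini and reference-dependent preferences, we have no such formula. We show instead that the squared distance between two solutions, measured in the Euclidean cone over the Hilbert space, is a sub-martingale. This gives uniqueness for all data, stability estimates that do not depend on the dimension, and again a necessary and sufficient condition for existence. For a ball, the condition is that its radius be smaller than $\pi/2$. These results form Theorem \ref{thm:main}. To our knowledge, they are the first necessary and sufficient conditions for the solvability of this class of path-dependent problems.

\medskip
We then turn to games. A positive super-solution of $\nabla^2h+h\nabla^2G=0$ bounds the values of every $N$-player game with strongly convex costs, uniformly in $N$ and $T$, and yields equilibria for Markovian data (Theorem \ref{thm:N}). Under the sharp one-player condition, path-dependent mean-field games have equilibria on every horizon (Theorem \ref{thm:MFG}). Finally, a variance of aggregate quantities leaves no trace in the formal mean-field limit, but it can destroy the $N$-player equilibria. Theorem \ref{thm:team} identifies the critical horizon for this in a team model. Bayraktar and Wang \cite{BW} found a different discrepancy between finite and infinite populations, in discrete time and under non-exponential discounting.

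\medskip
Several ideas are borrowed. The real logarithmic transformation in control is due to Fleming \cite{Fle}. Pol\'a\v cik and \v Sver\'ak \cite{PS} used zeros of complex caloric functions to produce singularities of the complex Burgers equation, and the zeros in Section \ref{sec:team} are of the kind studied by Lee and Yang \cite{LY}. Obtaining martingales with a prescribed terminal value from a convex two-point function is the method of Kendall \cite{Ken} and Darling \cite{Dar}; see Sturm \cite{Stu} for spaces of non-positive curvature. Solutions that follow segments along a binary tree are used for a different system in \cite{Wang}. Our Lyapunov function is of Bensoussan--Frehse type \cite{BF}, and the fixed-point argument of Section \ref{sec:MFG} follows Carmona and Lacker \cite{CL}. What is new is that the equilibrium problem has this geometry, together with the sharp criteria that result. We do not prove uniqueness or convergence for general non-cooperative $N$-player games, and our existence results for path-dependent data require a quadratic cost.

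\medskip
Section \ref{sec:setting} describes the game and its BSDE system. Section \ref{sec:one} solves the one-player problem. Sections \ref{sec:N}, \ref{sec:MFG} and \ref{sec:team} treat the $N$-player game, the mean-field game and the convergence problem. Two proofs of a more standard kind, and one estimate, are given in the appendices.

\medskip
{\small\textbf{Notation.} The imaginary unit is $\i$, and $\osc_K$ denotes the oscillation over a set $K$. A linear map $\zeta$ from $\R^n$ to a Hilbert space has columns $\zeta_j$. We put $|\zeta|^2\coloneqq\sum_j|\zeta_j|^2$ and, for a bilinear form $B$, $B[\zeta]\coloneqq\sum_jB(\zeta_j,\zeta_j)$. We write $\E_t$ for conditional expectation given $\cF_t$. A predictable process $Z$ is in BMO if $\E_\tau[\int_\tau^T|Z_s|^2\d s]$ is bounded uniformly over stopping times $\tau$. The \emph{drift} and the \emph{integrand} of an It\^o process are the coefficients of $\d t$ and of $\d W$.}

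\section{Probabilistic setting}\label{sec:setting}

Fix $T>0$ and positive integers $N$ and $d$. Let $W=(W^1,\dots,W^N)$ be a Brownian motion in $(\R^d)^N$ under $\P$, and $(\cF_t)_{t\in[0,T]}$ its augmented filtration. The following conditions hold throughout.

\begin{assumption}\label{ass:standing}
\begin{enumerate}
\item The set $A\subset\R^d$ is closed, convex and contains $0$. The cost $c:A\to[0,\infty)$ is continuous and has at most quadratic growth, $c(0)=0$, and $c-|\cdot|^2/2$ is convex$;$
\item $K$ is a non-empty, bounded, closed and convex subset of a separable Hilbert space $\H$, and $G\in C^2(\H)$. If $\H$ is infinite-dimensional, then $G=|\cdot|^2/2$.
\end{enumerate}
\end{assumption}

The \emph{data} of player $i$ are two $\cF_T$-measurable random variables: a bounded real $g^i$, and a $K$-valued $\varphi^i$. Let $\cA$ be the set of $A$-valued processes in BMO. A profile $\alpha\in\cA^N$ defines
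\[
\frac{\d\P^\alpha}{\d\P}\coloneqq\exp\bigg(\int_0^T\alpha_s\cdot\d W_s-\frac12\int_0^T|\alpha_s|^2\d s\bigg),\qquad W^\alpha\coloneqq W-\int_0^\cdot\alpha_s\d s.
\]
We use three facts from Kazamaki \cite{Kaz}: $\P^\alpha$ is a probability measure equivalent to $\P$; the class BMO is the same under $\P$ and $\P^\alpha$; and the moments of $\int_0^T|Z_s|^2\d s$ are bounded in terms of the BMO norm of $Z$. The criterion of player $i$ at time $t$ is
\begin{equation}\label{eq:J}
J^i_t(\alpha)\coloneqq\E^\alpha_t\bigg[g^i-G(\varphi^i)-\int_t^Tc(\alpha^i_s)\d s\bigg]+G\big(\E^\alpha_t[\varphi^i]\big).
\end{equation}
For $G=|\cdot|^2/2$, the two terms involving $G$ add up to $-\frac12\Var^\alpha_t(\varphi^i)$. This is a weak formulation as in \cite{PR}. State processes solving $\d X^i_t=\sigma_t(X^i)\d W^i_t$ acquire the drift $\sigma\alpha^i$ under $\P^\alpha$, and the data may be any bounded functionals of their paths. Running rewards that depend on the states can be included in $g^i$.

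\begin{definition}\label{def:eq}
For $\beta\in\cA$, let $\alpha^{i,\beta,t,\ell}$ be the profile $\alpha$ with $\alpha^i$ replaced by $\beta$ on $[t,t+\ell)$. We call $\alpha\in\cA^N$ a {\rm (sub-game--perfect) equilibrium} if, for all $i$ and all $\beta\in\cA$,
\[
\frac1\ell\big(J^i_t(\alpha^{i,\beta,t,\ell})-J^i_t(\alpha)\big)^+\longrightarrow0\quad\text{in $\d t\otimes\P$-measure, as }\ell\downarrow0.
\]
Profiles that agree $\d t\otimes\P$--{\rm a.e.} are identified.
\end{definition}

This is the first-order notion of \cite{EL,HJZ}, imposed almost everywhere. Remark \ref{rem:uniform} compares it with the uniform notion of \cite{HP,PR}.

\medskip
Let $H(z)\coloneqq\max_{a\in A}\{a\cdot z-c(a)\}$. The maximiser is unique and equals $\nabla H(z)$. The map $\nabla H$ is $1$-Lipschitz and vanishes at $0$, and $H\geq0$. We consider the system, for $i\in\{1,\dots,N\}$,
\begin{equation}\label{eq:sys}
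\begin{aligned}
\d Y^i_t&=\Big(c(\alpha^i_t)-Z^i_t\cdot\alpha_t+\tfrac12\nabla^2G(M^i_t)[\zeta^i_t]\Big)\d t+Z^i_t\cdot\d W_t,&Y^i_T&=g^i,\\
\d M^i_t&=-\zeta^i_t\alpha_t\,\d t+\zeta^i_t\,\d W_t,\qquad\alpha^i_t=\nabla H(Z^{i,i}_t),&M^i_T&=\varphi^i,
\end{aligned}
\end{equation}
where $Z^{i,j}$ and $\zeta^{i,j}$ are the blocks that multiply $\d W^j$. In a \emph{solution}, $Y$ is bounded, each $M^i$ is $K$-valued, both are continuous and adapted, and $Z$ and $\zeta$ are predictable and almost surely square-integrable in time. Given a predictable $[0,1]$-valued process $\theta$, we denote by \eqref{eq:sys}$_\theta$ the system in which $c(\alpha^i)-Z^i\cdot\alpha$ and $\zeta^i\alpha$ are multiplied by $\theta$. The next two statements are proved in Appendix \ref{app:A}. The first is the counterpart, for Definition \ref{def:eq}, of the characterisation in \cite{PR}.

\begin{proposition}\label{prop:char}
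The equilibria are exactly the processes $\alpha$ arising from solutions of \eqref{eq:sys}. For these, $Y^i_t=J^i_t(\alpha)$ and $M^i_t=\E^\alpha_t[\varphi^i]$.
\end{proposition}

\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item For every $R>0$ there is a $C^2$ function $\Lambda\geq0$, with $\Lambda(0)=0$ and $\nabla\Lambda(0)=0$, such that the drift of $\Lambda(Y,M)$ computed from \eqref{eq:sys}$_\theta$ is at least $|Z|^2+|\zeta|^2$ whenever $|(Y,M)|\leq R$. Consequently, the integrands of a solution are in {\rm BMO}, with norms controlled by $N$ and by bounds on $Y$, $M$ and $\nabla^2G(M)$$;$
\item consider a sequence of solutions for which these bounds are uniform, the function $G$ being allowed to vary. If $(Y^n,M^n)$ converges in probability, uniformly in time, then $(Z^n,\zeta^n)$ converges in $L^2(\d t\otimes\P)$.
\end{enumerate}
\end{lemma}

\section{The one-player problem}\label{sec:one}

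In this section $N=1$, $A=\R^d$ and $c=|\cdot|^2/2$. Then $\alpha=Z$, and \eqref{eq:sys} becomes
\begin{equation}\label{eq:one}
\d Y_t=\tfrac12\big(\nabla^2G(M_t)[\zeta_t]-|Z_t|^2\big)\d t+Z_t\cdot\d W_t,\qquad\d M_t=-\zeta_tZ_t\,\d t+\zeta_t\,\d W_t,\qquad(Y_T,M_T)=(g,\varphi).
\end{equation}
Everything rests on one cancellation. For a $C^2$ function $h$, the terms in $|Z|^2$ and in $\zeta Z$ disappear from It\^o's formula for $\e^Yh(M)$, so that
\begin{equation}\label{eq:key}
\text{the drift of }\e^{Y}h(M)\text{ is }\tfrac12\e^{Y}\big(\nabla^2h+h\nabla^2G\big)(M)[\zeta].
\end{equation}
We work in one of two settings:
\begin{itemize}
\item[(S)] $\H=\R$, $K=[a,b]$, and $G$ is an arbitrary $C^2$ function;
\item[(V)] $\H$ is an arbitrary separable Hilbert space, and $G=|\cdot|^2/2$.
\end{itemize}

\begin{definition}\label{def:sub}
In setting {\rm(S)}, $K$ is {\rm subcritical} if $h''+G''h=0$ has a solution that is positive on $K$. In setting {\rm(V)}, $K$ is {\rm subcritical} if there is a bounded function $h:K\to[1,\infty)$ such that
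\begin{equation}\label{eq:mid}
h(m+v)+h(m-v)\leq2h(m)\cos|v|\quad\text{whenever }m\pm v\in K.
\end{equation}
\end{definition}

The first condition is Sturm's disconjugacy. The second is a derivative-free form of $\nabla^2h+h\,\mathrm{Id}\leq0$, the inequality that defines the principal eigenvalue of the truncated Laplacian studied in \cite{BGI,PRS}. Neither condition involves $T$ or $d$.

\begin{theorem}\label{thm:main}
In either of the settings {\rm(S)} and {\rm(V)}, the following hold.
\begin{enumerate}
\item For every choice of data, there is at most one equilibrium.
\item An equilibrium exists for every choice of data if and only if $K$ is subcritical.
\item Let $K$ be subcritical. Then $|Y|\leq\|g\|_\infty+C$, where $C$ depends only on $K$ and $G$. If uniformly bounded data converge in probability, the equilibria converge in $L^2(\d t\otimes\P)$ to the equilibrium of the limiting data. In setting {\rm(S)}, $C$ is locally bounded in $G\in C^2(K)$, and the convergence persists if the function $G$ is approximated in $C^2(K)$ at the same time.
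\item In setting {\rm(V)}, $K$ is subcritical if it lies in a ball of radius smaller than $\pi/2$, and is not subcritical if its diameter is at least $\pi$.
\end{enumerate}
\end{theorem}

\subsection{One moment: the linearisation}

In setting (S), let $h$ be the complex solution of $h''+G''h=0$ with $h(a)=1$ and $h'(a)=\i$. The Wronskian $\im(\bar hh')$ is identically $1$. Hence $h=\rho\e^{\i\vartheta}$ with $\rho>0$, $\vartheta(a)=0$ and $\vartheta'=\rho^{-2}>0$. Here we can decide the question of existence for each individual choice of data.

\begin{theorem}\label{thm:lin}
In setting {\rm(S)}, let $\Psi_t\coloneqq\E_t[\e^gh(\varphi)]$. An equilibrium exists if and only if both of the following hold:
\begin{enumerate}[label={$(\alph*)$}]
\item $|\Psi|$ is bounded below by a positive constant$;$
\item $\Psi=\e^L$ for a continuous adapted process $L$ with $\im L_T=\vartheta(\varphi)$.
\end{enumerate}
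The equilibrium is then unique, and is given by $M=\vartheta^{-1}(\im L)$ and $Y=\re L-\log\rho(M)$.
\end{theorem}

\begin{proof}
Let $(Y,M)$ be a solution. By \eqref{eq:key}, $\e^Yh(M)$ is a bounded local martingale, so it equals $\Psi$. Thus $(a)$ holds, and $(b)$ holds with $L\coloneqq Y+\log\rho(M)+\i\vartheta(M)$. Two continuous logarithms of a path that agree at time $T$ coincide, which gives uniqueness.

\medskip
Conversely, assume $(a)$ and $(b)$, and write $\d\Psi=\Psi\sigma\cdot\d W$. As $\Psi$ is bounded and bounded away from $0$, $\sigma$ is in BMO. It\^o's formula gives
\[
\d\im L_t=\im\sigma_t\cdot(\d W_t-\re\sigma_t\,\d t).
\]
So $\im L$ is a $\P^{\re\sigma}$-martingale ending at $\vartheta(\varphi)$, and it stays in the interval $\vartheta(K)$. The formulae of the statement therefore define an It\^o process $(Y,M)$, with $Y$ bounded, $M$ valued in $K$, $(Y_T,M_T)=(g,\varphi)$ and $\e^Yh(M)=\Psi$. Let $b^Y$ and $b^M$ be the differences between its drifts and those prescribed by \eqref{eq:one}. The computation leading to \eqref{eq:key} shows that the drift of $\Psi$ is $\e^Y(h(M)b^Y+h'(M)b^M)$. This drift is zero, and $h(M)$ and $h'(M)$ are linearly independent over $\R$. Hence $b^Y=b^M=0$.
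\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in setting {\rm(S)}]
Part $(i)$ has just been proved. The real solutions of $h''+G''h=0$ are the multiples of the functions $\rho\cos(\vartheta-\vartheta_0)$, $\vartheta_0\in\R$. So $K$ is subcritical if and only if $\vartheta(b)<\pi$.

\medskip
Suppose $\vartheta(b)<\pi$. Then $\Psi$ stays in the convex sector $\{0\leq\arg\leq\vartheta(b)\}$, and
\[
|\Psi|\geq\re\big(\e^{-\i\vartheta(b)/2}\Psi\big)\geq\e^{-\|g\|_\infty}\cos(\vartheta(b)/2)\min_K\rho>0.
\]
The principal logarithm of $\Psi$ satisfies $(b)$. This proves existence and the bound in $(iii)$. The function $h$ depends continuously on $G$. By Doob's inequality, convergence of the data thus implies that $\Psi$, and hence $(Y,M)$, converges in probability uniformly in time. Lemma \ref{lem:energy}.$(ii)$ completes the proof of $(iii)$.

\medskip
Suppose $\vartheta(b)\geq\pi$. For $b'\in K$ and real numbers $g_\pm$, consider the data
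\begin{equation}\label{eq:two}
(g,\varphi)\coloneqq(g_-,a)\text{ on }B^c,\qquad(g,\varphi)\coloneqq(g_+,b')\text{ on }B,
\end{equation}
where $B$ is the event that the first coordinate of $W_T$ is positive. Then $\Psi_t=(1-p_t)\e^{g_-}h(a)+p_t\e^{g_+}h(b')$, where $p_t\coloneqq\P[B|\cF_t]$. Choose $b'$ with $\vartheta(b')=\pi$. Then $h(b')$ is a negative multiple of $h(a)$, and the law of $p_{T/2}$ has full support in $[0,1]$. So $(a)$ fails.
\end{proof}

Strictly above the threshold, the obstruction is topological, and it survives smoothing of the data.

\begin{proposition}\label{prop:open}
Suppose $\vartheta(b')\in(\pi,2\pi)$, and let uniformly bounded data $(g_n,\varphi_n)$ converge in probability to the data \eqref{eq:two}. Then there is no equilibrium for $(g_n,\varphi_n)$ once $n$ is large. In particular, existence fails for some smooth functions of $W_T$.
\end{proposition}

\begin{proof}
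The martingale $\Psi$ of the data \eqref{eq:two} moves on a chord that avoids the origin. Let $I$ be the increment of its continuous argument over $[0,T]$. This variable is constant on $B$ and on $B^c$, and the first value minus the second is $\vartheta(b')-2\pi$. Suppose that equilibria exist along a subsequence. Since $\Psi^n\to\Psi$ in probability uniformly in time, $\vartheta(\varphi_n)-\im L^n_0=\im(L^n_T-L^n_0)\to I$ in probability. The variables $L^n_0$ are deterministic, so $\vartheta(\varphi)-I$ is constant. But the two values of $\vartheta(\varphi)$ differ by $\vartheta(b')$, a contradiction.
\end{proof}

\subsection{Vector-valued payoffs: the cone}

In setting (V), we define on $\R\times\H$
\[
D\big((y,m),(y',m')\big)\coloneqq\e^{2y}+\e^{2y'}-2\e^{y+y'}\cos\big(|m-m'|\wedge\pi\big).
\]
This is the squared distance in the Euclidean cone over $\H$, with radial coordinate $\e^y$. The cone has non-positive curvature by Berestovskii's theorem \cite[Theorem II.3.14]{BH}. This fact motivates the next lemma but is not used in its proof. Since $D=(\e^y-\e^{y'})^2+2\e^{y+y'}(1-\cos(|m-m'|\wedge\pi))$, the function $D$ is comparable to $|y-y'|^2+|m-m'|^2$ on bounded sets, with constants that do not depend on the dimension.

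\begin{lemma}\label{lem:cone}
Let $(Y,M)$ and $(Y',M')$ solve \eqref{eq:one} on a common time interval, with possibly different terminal values. Then $D((Y,M),(Y',M'))$ is a sub-martingale.
\end{lemma}

\begin{proof}
The process is bounded, so it suffices to show that its drift is non-negative. This drift is a sum of contributions from the Brownian coordinates, and we compute one of them. Let $(z,\zeta)$ and $(w,\eta)$ be the corresponding integrands of the two solutions. Put $r\coloneqq\e^Y$, $s\coloneqq\e^{Y'}$, $v\coloneqq M-M'$ and $C(v)\coloneqq\cos(|v|\wedge\pi)$.

As a function of $|v|^2$, $C$ has a Lipschitz derivative and is smooth except at $\pi^2$. The It\^o--Tanaka and occupation time formulae thus justify It\^o's formula, with $\nabla^2C\coloneqq0$ on $\{|v|=\pi\}$. The process $r$ has drift $r|\zeta|^2/2$ and integrand $rz$, and similarly for $s$. The process $v$ has drift $w\eta-z\zeta$ and integrand $\zeta-\eta$. The contribution to the drift of $D$ is therefore
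\[
\Delta\coloneqq r^2(z^2+|\zeta|^2)+s^2(w^2+|\eta|^2)-rs\Big((|\zeta|^2+|\eta|^2+2zw)C+2\nabla C\cdot(w\zeta-z\eta)+\nabla^2C[\zeta-\eta]\Big).
\]
If $|v|\geq\pi$, then $\Delta=(rz+sw)^2+(r^2+rs)|\zeta|^2+(s^2+rs)|\eta|^2\geq0$.

Otherwise, write $v=\delta e$ with $|e|=1$ and $\delta\in[0,\pi)$, and put $S\coloneqq\sin\delta/\delta$, with $S\coloneqq1$ if $\delta=0$. Then
\begin{equation}\label{eq:hess}
\nabla C=-\sin\delta\;e,\qquad\nabla^2C=-\cos\delta\;e\otimes e-S(\mathrm{Id}-e\otimes e).
\end{equation}
Decompose $\zeta=pe+\zeta_\perp$ and $\eta=qe+\eta_\perp$ orthogonally. Substituting, we find
\[
\Delta=\big|r(z+\i p)\e^{\i\delta}-s(w+\i q)\big|^2+\big(r^2|\zeta_\perp|^2+s^2|\eta_\perp|^2-2rsS\,\zeta_\perp\cdot\eta_\perp\big)+rs(S-\cos\delta)\big(|\zeta_\perp|^2+|\eta_\perp|^2\big).
\]
All three terms are non-negative, because $0\leq S\leq1$ and $\cos\delta\leq S$.
\end{proof}

Subcriticality keeps the solution away from the apex of the cone, where $Y=-\infty$. Call $K_0$ an \emph{inner set} if it is a compact convex subset of the relative interior of a finite-dimensional convex set $K_1\subset K$.

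\begin{lemma}\label{lem:apex}
Let $h$ satisfy Definition {\rm\ref{def:sub}} in setting {\rm(V)}, and let $K_0$ be an inner set. If $(Y,M)$ solves \eqref{eq:one} on an interval ending at $t'$ and $M_{t'}\in K_0$, then $M$ stays in $K_0$ and
\[
\|h\|_\infty^{-1}\,\E_t[\e^{Y_{t'}}]\leq\e^{Y_t}\leq\E_t[\e^{Y_{t'}}].
\]
\end{lemma}

\begin{proof}
Under $\P^Z$, $M$ is a martingale. It therefore stays in $K_0$, and the columns of $\zeta$ are parallel to the affine hull of $K_1$. By \eqref{eq:mid}, $h$ is midpoint concave. Being bounded, it is continuous on the relative interior of $K_1$. Mollify $h$ within the affine hull, using a kernel of small support. The result $\tilde h$ is smooth near $K_0$, takes values in $[1,\|h\|_\infty]$, and satisfies \eqref{eq:mid} there for small $v$. A second-order expansion gives $\nabla^2\tilde h(v,v)+\tilde h|v|^2\leq0$ on $K_0$. By \eqref{eq:key}, $\e^Y\tilde h(M)$ is a super-martingale and $\e^Y$ is a sub-martingale. The two inequalities follow.
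\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in setting {\rm(V)}]
Part $(i)$ is immediate from Lemma \ref{lem:cone}. In Steps 1 and 2, we assume that $K$ is subcritical.

\medskip
\textbf{Step 1: Lipschitz data depending on finitely many times}

\smallskip
Let $K_0$ be an inner set, $t'\in(0,T]$, and $F(p,x)$ a bounded Lipschitz function with values in $\R\times K_0$. Here $x\in\R^d$, and $p$ is a finite-dimensional parameter. As \eqref{eq:one} is invariant under translations of $M$, we may regard the affine hull of $K_1$ as a Euclidean space. For each $p$, consider the parabolic system
\[
\partial_tu+\tfrac12\Delta_xu+Q(\nabla_xu)=0,\qquad u(t',p,\cdot)=F(p,\cdot),\qquad Q(z,\zeta)\coloneqq\big(\tfrac12(|z|^2-|\zeta|^2),\,\zeta z\big).
\]
The gradient of the heat semigroup at time $t$ has norm $O(t^{-1/2})$ on $L^\infty$. So the Duhamel iteration converges in $W^{1,\infty}$ on a time interval whose length depends only on the Lipschitz constant of the terminal function. The limit is a classical solution before the terminal time. By It\^o's formula, $u(t,p,x+W_t-W_s)$, $t\in[s,t']$, satisfies \eqref{eq:one} with bounded integrands. Its second component is a $\P^Z$-martingale, so it stays in $K_0$.

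Suppose that $u$ has been constructed on $[s,t']$ for every $p$. Lemma \ref{lem:apex} confines its values to a bounded set that does not depend on $s$. Lemma \ref{lem:cone} gives
\[
D\big(u(s,p,x),u(s,\bar p,\bar x)\big)\leq\E\Big[D\big(F(p,x+W_{t'}-W_s),F(\bar p,\bar x+W_{t'}-W_s)\big)\Big].
\]
So $u(s,\cdot,\cdot)$ is Lipschitz, with a constant independent of $s$. The construction can thus be continued, in steps of fixed length, down to time $0$.

Now let $(g,\varphi)$ be a bounded Lipschitz function of $(W_{t_1},\dots,W_{t_n})$, with $0=t_0<t_1<\dots<t_n=T$ and $\varphi\in K_0$. Apply the above on $[t_{j-1},t_j]$ for $j=n,\dots,1$, with $p=(W_{t_1},\dots,W_{t_{j-1}})$. Each stage produces a bounded Lipschitz terminal function for the next. We obtain a solution on $[0,T]$, and Lemma \ref{lem:apex} gives
\begin{equation}\label{eq:Ybound}
|Y|\leq\|g\|_\infty+\log\|h\|_\infty.
\end{equation}

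\textbf{Step 2: general data}

\smallskip
Any data $(g,\varphi)$ are the limit in $L^2$ of data $(g_n,\varphi_n)$ as in Step 1, with $|g_n|\leq\|g\|_\infty$. For $\varphi$, first approximate by a variable taking finitely many values in $K$, and let $K_1$ be their convex hull. Then approximate by a Lipschitz function of finitely many $W_{t_j}$, project on $K_1$, and contract slightly towards a point of the relative interior of $K_1$.

The corresponding solutions are uniformly bounded, by \eqref{eq:Ybound}. By Lemma \ref{lem:cone} and Doob's inequality, $(Y^n,M^n)$ is Cauchy in probability, uniformly in time. By Lemma \ref{lem:energy}.$(ii)$, the integrands converge in $L^2$, so the drifts converge in $L^1$. The limit solves \eqref{eq:one} and satisfies \eqref{eq:Ybound}. The same argument, applied to any convergent sequence of uniformly bounded data, proves $(iii)$.

\medskip
\textbf{Step 3: necessity}

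\smallskip
Let $K$ fail to be subcritical. If $K$ contains a segment of length $\pi$, take $\varphi$ with values in that segment. Then $M$ must stay in it, and we are in setting (S) with $G''=1$, where \eqref{eq:two} has no equilibrium. We may therefore assume that $|v|<\pi/2$ whenever $m\pm v\in K$. Define
\[
h_0\coloneqq1,\qquad h_{n+1}(m)\coloneqq\sup_{v:\,m\pm v\in K}\frac{h_n(m+v)+h_n(m-v)}{2\cos|v|}.
\]
This sequence is non-decreasing. If it were uniformly bounded, its limit would satisfy \eqref{eq:mid}. Hence, for every positive integer $j$, there is a binary tree of some finite depth $n_j$, whose nodes carry a point $m\in K$ and a weight $w>0$, with the following properties. The leaves have weight $1$. The children of a node $(m,w)$ are of the form $(m\pm v,w_\pm)$, with $w=(w_++w_-)/(2\cos|v|)$. The root has weight at least $j$.

Partition $\Omega$ into events $B_j\in\cF_{T/2}$ of positive probability. On $B_j$, split $[T/2,T]$ into $n_j$ equal intervals, and descend the $j$-th tree by one level per interval. We move to the child $m+v$ if the increment of the first coordinate of $W$ exceeds a threshold, chosen so that this has probability $w_+/(w_++w_-)$. Let $\varphi$ be the point at the leaf reached, and let $g\coloneqq0$.

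Suppose that these data have a solution. We claim that $(\e^{Y_t},M_t)=(1/w,m)$ whenever we reach the node $(m,w)$ at a grid time $t$. This is true at the leaves. Assume it for the two children, and write $v=|v|e$ with $|e|=1$. During the next interval $M$, being a $\P^Z$-martingale, stays on the segment $[m-v,m+v]$. By \eqref{eq:key}, $\exp(Y+\i e\cdot(M-m))$ is then a martingale on that interval, so
\[
\exp\big(Y_t+\i e\cdot(M_t-m)\big)=\frac{w_+}{w_++w_-}\frac{\e^{\i|v|}}{w_+}+\frac{w_-}{w_++w_-}\frac{\e^{-\i|v|}}{w_-}=\frac1w.
\]
As $|v|<\pi/2$, the claim follows. Thus $Y_{T/2}\leq-\log j$ on $B_j$ for every $j$, which contradicts the boundedness of $Y$. This completes the proof of $(ii)$.

\medskip
\textbf{Step 4: balls and diameters}

\smallskip
Let $K$ lie in the ball of centre $m_0$ and radius $R<\pi/2$, and put $h(m)\coloneqq\cos|m-m_0|/\cos R$. By \eqref{eq:hess}, $\nabla^2h+h\,\mathrm{Id}\leq0$ on the ball. For a unit vector $e$, the even function $u(s)\coloneqq h(m+se)+h(m-se)$ thus satisfies $u''+u\leq0$ as long as $m\pm se\in K$. Therefore
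\[
u(s)=u(0)\cos s+\int_0^s\sin(s-r)(u''+u)(r)\,\d r\leq u(0)\cos s,
\]
which is \eqref{eq:mid}. Conversely, \eqref{eq:mid} forces $\cos|v|\geq1/\|h\|_\infty$ for every admissible $v$. By convexity, the diameter of $K$ is then at most $2\arccos(1/\|h\|_\infty)<\pi$.
\end{proof}

We record a formula for later use. In setting (V), \eqref{eq:one} shows that the conditional density of the equilibrium measure is
\begin{equation}\label{eq:density}
\exp\bigg(\int_t^TZ_s\cdot\d W_s-\frac12\int_t^T|Z_s|^2\d s\bigg)=\exp\bigg(g-Y_t-\frac12\int_t^T|\zeta_s|^2\d s\bigg).
\end{equation}

\begin{remark}\label{rem:uniform}
In {\rm\cite{HP,PR}}, the gain from a deviation of length $\ell$ must be $o(\ell)$ uniformly in $(t,\omega,\beta)$. This implies Definition {\rm\ref{def:eq}}, so our uniqueness and non-existence statements apply to that notion too. Conversely, suppose in setting {\rm(V)} that $|\zeta|\leq C$, as is the case for the data of Step $1$. The gain from playing $\beta$ on $[t,t+\ell)$ equals
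\[
-\frac{\delta^2}2+\frac12\bigg(\E^\beta_t\bigg[\int_t^{t+\ell}|\zeta_s|^2\d s\bigg]-\Var^\beta_t(M_{t+\ell})\bigg),\qquad\delta^2\coloneqq\E^\beta_t\bigg[\int_t^{t+\ell}|\beta_s-Z_s|^2\d s\bigg].
\]
Since $\d M=\zeta(\beta-Z)\d t+\zeta\d W^\beta$, the Cauchy--Schwarz inequality bounds this by $-\delta^2/2+C^2\ell\delta\leq C^4\ell^2/2$. The equilibrium is then uniform. For the data of Step $1$, $Z$ is bounded as well, so it remains an equilibrium when actions are restricted to a large ball. This is the compact setting of {\rm\cite{PR}}.
\end{remark}

\subsection{Illustrative examples}

\textbf{Mean--variance.} The criterion \eqref{eq:MV} corresponds to $g=\xi$, $\varphi=\sqrt\gamma\,\xi$ and $G(m)=m^2/2$. Up to a constant factor, $h(m)=\e^{\i m}$, and Theorem \ref{thm:lin} gives \eqref{eq:CH}. Since $g_\pm$ are arbitrary in \eqref{eq:two}, every payoff with values in an interval of length $L$ has an equilibrium if and only if $\sqrt\gamma L<\pi$.

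\medskip
\noindent\textbf{Concave criteria.} If $G''\leq0$ in setting (S), the solution of $h''+G''h=0$ with $h(a)=1$ and $h'(a)=0$ stays positive. A unique equilibrium then exists for all bounded data.

\medskip
\noindent\textbf{Mean--Gini.} Replace the variance term in \eqref{eq:MV} by $\lambda\E^\alpha_t|\xi-\xi'|$, where $\xi'$ is a conditionally independent copy of $\xi\in[0,L]$. This is also the form taken by the choice-acclimating preferences of K\H{o}szegi and Rabin \cite{KR} with piecewise linear gain--loss utility. Take $\H=L^2(0,L)$ and $\varphi\coloneqq2\sqrt\lambda\,\mathbf 1_{[0,\xi]}$. Then $\frac12\Var(\varphi)=\frac14\E|\varphi-\varphi'|^2=\lambda\E|\xi-\xi'|$. The possible values of $\varphi$ lie at distance $\sqrt{\lambda L}$ from the constant function $\sqrt\lambda$. The payoffs $0$ and $L'\leq L$ give points at distance $2\sqrt{\lambda L'}$. By Theorem \ref{thm:main} and \eqref{eq:two}, the equilibrium is always unique, and it exists for all such payoffs if and only if $4\lambda L<\pi^2$.

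\section{The finitely many player game}\label{sec:N}

We return to the generality of Assumption \ref{ass:standing}. The linearisation is no longer available, but the cancellation \eqref{eq:key} survives as an inequality.

\begin{theorem}\label{thm:N}
Let $\H$ be finite-dimensional. Suppose that there is a positive function $h$, of class $C^2$ near $K$, with $\nabla^2h+h\nabla^2G\leq0$ on $K$.
\begin{enumerate}
\item For all $N$, $T$, $A$ and $c$, and all data, every equilibrium satisfies
\[
-\|g^i\|_\infty-\osc_K\log h\leq J^i_t(\alpha)\leq\|g^i\|_\infty+\osc_KG.
\]
\item If the data are bounded H\"older-continuous functions of $W_T$, an equilibrium exists.
\end{enumerate}
\end{theorem}

When $\H=\R$, the hypothesis is equivalent to subcriticality, by Sturm's comparison theorem. Proposition \ref{prop:open} shows that $(ii)$ fails above the threshold, already for $N=1$.

\begin{proof}
$(i)$ We prove the bounds for every solution of \eqref{eq:sys}$_\theta$. Under $\P^{\theta\alpha}$, the bounded process $Y^i-G(M^i)$ has drift $\theta c(\alpha^i)\geq0$. This gives the upper bound.

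For the lower bound, let $\Q$ be the measure associated with the profile $\theta\alpha$ in which the $i$-th component is replaced by $0$. Let $w\coloneqq(\zeta^i)^\top\nabla\log h(M^i)$, and let $w^i$ be its $i$-th block. The hypothesis can be written as $\nabla^2G+\nabla^2\log h\leq-\nabla\log h\otimes\nabla\log h$. So the $\Q$-drift of $Y^i+\log h(M^i)$ is at most
\[
-\theta\big(H(Z^{i,i})+w^i\cdot\nabla H(Z^{i,i})\big)-\tfrac12|w|^2\leq-\theta\big(H(Z^{i,i})+w^i\cdot\nabla H(Z^{i,i})+\tfrac12|w^i|^2\big)\leq-\theta H(Z^{i,i}+w^i)\leq0.
\]
The middle inequality holds because $\nabla H$ is $1$-Lipschitz. Hence $Y^i_t\geq\E^\Q_t[g^i+\log h(\varphi^i)]-\log h(M^i_t)$.

\medskip
$(ii)$ We use the following special case of \cite[Theorems 2.5 and 2.8]{XZ}. Let the terminal condition be a bounded H\"older-continuous function of $W_T$. Let $f_n$ be Borel drivers with $f_n(y_n,z_n)\to f(y,z)$ whenever $(y_n,z_n)\to(y,z)$. Assume that:
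\begin{itemize}
\item each approximate system has a continuous Markovian solution, bounded by a constant $R$ independent of $n$;
\item $|f_n(y,z)|\leq C(1+|z|^2)$ for $|y|\leq R$;
\item there is a $C^2$ function $\Lambda\geq0$, with $\Lambda(0)=0$ and $\nabla\Lambda(0)=0$, such that $\frac12\nabla^2\Lambda(y)[z]-\nabla\Lambda(y)\cdot f_n(y,z)\geq|z|^2$ for $|y|\leq2R$.
\end{itemize}
Then the system with driver $f$ has a Markovian solution, whose value function is a locally uniform limit of a subsequence of the approximate ones.

Modify $G$ away from $K$ so that it has compact support. Let $\chi$ be a $[0,1]$-valued Lipschitz function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Consider \eqref{eq:sys}$_\theta$ with $\theta=\chi((|Z|+|\zeta|)/n)$. In the variables $(Y^i-G(M^i),M^i)$, the term in $\nabla^2G$ disappears. Since $c(\alpha^i)=Z^{i,i}\cdot\alpha^i-H(Z^{i,i})$, the driver is then bounded and Lipschitz. There is thus a bounded continuous Markovian solution \cite[Section 4]{EPQ}. Each $M^i$ is a $\P^{\theta\alpha}$-martingale, so it takes values in $K$, and the proof of $(i)$ bounds $Y$ uniformly in $n$. The growth condition is clear, and Lemma \ref{lem:energy}.$(i)$ provides $\Lambda$. The limit is a solution of \eqref{eq:sys}, and Proposition \ref{prop:char} applies.
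\end{proof}

\section{The mean-field game}\label{sec:MFG}

The representative agent faces the problem of Section \ref{sec:one}, in setting (S) or (V). The population is described by a probability measure $\Q\ll\P$ on $\cF_T$, which determines the law of the state path. To each such $\Q$ we attach data $(g(\Q),\varphi(\Q))$. In setting (S), we also allow $G=G(\Q)$, which accounts for the second argument of $G$ in \cite{PR}. A \emph{mean-field equilibrium} is a process $\alpha\in\cA$ that is an equilibrium for the data attached to $\Q=\P^\alpha$.

\begin{assumption}\label{ass:MFG}
\begin{enumerate}
\item The variables $g(\Q)$ are uniformly bounded. If $\Q_n\to\Q$ set-wise, then $(g(\Q_n),\varphi(\Q_n))\to(g(\Q),\varphi(\Q))$ in probability$;$
\item in setting {\rm(V)}, $K$ is subcritical. In setting {\rm(S)}, $\Q\mapsto G(\Q)$ is sequentially continuous for set-wise convergence, with values in a compact subset of $C^2(K)$, and $K$ is subcritical for every element of this subset.
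\end{enumerate}
\end{assumption}

Condition $(i)$ holds whenever the data are bounded, measurable in the path, and weakly continuous in the law of the path. By Theorem \ref{thm:main}, subcriticality cannot be dropped, even without interaction.

\begin{theorem}\label{thm:MFG}
Let Assumption {\rm\ref{ass:MFG}} hold.
\begin{enumerate}
\item A mean-field equilibrium exists, for every horizon $T$.
\item Suppose, in setting {\rm(V)}, that $\varphi$ does not depend on $\Q$, that $K$ lies in a ball of radius $R$ with $8R^2<1$, and that the Lasry--Lions condition $(\E^{\Q}-\E^{\Q'})[g(\Q)-g(\Q')]\leq0$ holds for all $\Q,\Q'$. Then the mean-field equilibrium is unique.
\end{enumerate}
\end{theorem}

We do not claim that the constant $8$ is optimal.

\begin{proof}
$(i)$ By Theorem \ref{thm:main}, each $\Q$ determines a unique equilibrium $\alpha(\Q)$, whose value is bounded uniformly in $\Q$. By \eqref{eq:J}, the relative entropy of $\P^{\alpha(\Q)}$ with respect to $\P$ satisfies
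\[
\frac12\E^{\alpha}\bigg[\int_0^T|\alpha_s|^2\d s\bigg]=\E^\alpha[g-G(\varphi)]+G(M_0)-Y_0\leq C,
\]
with $C$ independent of $\Q$. The set of probability densities with entropy at most $C$ is convex and weakly compact in $L^1(\P)$. Its weak topology is that of set-wise convergence, and is metrisable because $L^1(\P)$ is separable. If $\Q_n\to\Q$ in this set, then $\alpha(\Q_n)\to\alpha(\Q)$ in $L^2(\d t\otimes\P)$ by Theorem \ref{thm:main}.$(iii)$. The densities of $\P^{\alpha(\Q_n)}$ thus converge in probability, and in $L^1$ by Scheff\'e's lemma. The Schauder--Tychonoff theorem gives a fixed point of $\Q\mapsto\P^{\alpha(\Q)}$.

\medskip
$(ii)$ Translate $K$ so that $|\varphi|\leq R$. Let $\Q_0$ and $\Q_1$ be the measures of two mean-field equilibria, with densities $q^0,q^1$ and integrands $\zeta^0,\zeta^1$. The quantity $\mathcal S\coloneqq(\E^{\Q_1}-\E^{\Q_0})[\log(q^1/q^0)]$ is the sum of the two relative entropies, and is finite. By \eqref{eq:density}, monotonicity and Lemma \ref{lem:second},
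\[
\mathcal S=(\E^{\Q_1}-\E^{\Q_0})\bigg[g(\Q_1)-g(\Q_0)-\frac12\int_0^T\big(|\zeta^1_s|^2-|\zeta^0_s|^2\big)\d s\bigg]\leq8R^2\mathcal S.
\]
Hence $\mathcal S=0$, and the two equilibria coincide.
\end{proof}

\section{The convergence result}\label{sec:team}

In the mean-field limit of \cite{PR}, functionals of the empirical measure become deterministic, so their variance disappears. We now show that this formal limit does not tell the whole story. Let $d=1$, $A=\R$, $\gamma>0$ and $\bar X\coloneqq\frac1N\sum_{i=1}^NW^i$. All the players share the criterion
\[
J^N_t(\alpha)\coloneqq\E^\alpha_t\bigg[f(\bar X_T)-\frac1{2N}\sum_{j=1}^N\int_t^T|\alpha^j_s|^2\d s\bigg]-\frac\gamma2\Var^\alpha_t\big(k(\bar X_T)\big),
\]
and equilibria are defined as in Definition \ref{def:eq}. We assume that $f\in C^3$ and $k\in C^2$ are bounded together with their derivatives, and that $k$ is strictly increasing. The value of the formal limit does not involve $\gamma$, and is given by
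\[
V(t,x)\coloneqq\max_{y\in\R}\bigg\{f(y)-\frac{(y-x)^2}{2(T-t)}\bigg\},\qquad V(T,\cdot)\coloneqq f.
\]
It develops a shock when $T-t$ exceeds $T^\star\coloneqq1/\sup f''\in(0,\infty]$.

\begin{theorem}\label{thm:team}
\begin{enumerate}
\item If $T<T^\star$, then for all large $N$ there is a unique equilibrium $\alpha^N$. For a deterministic constant $C$ independent of $N$, $t$ and $i$,
\[
\big|J^N_t(\alpha^N)-V(t,\bar X_t)\big|\leq\frac CN,\qquad\big|\alpha^{N,i}_t-\partial_xV(t,\bar X_t)\big|\leq\frac C{\sqrt N}.
\]
\item If $T>T^\star$, then for all large $N$ there is no equilibrium.
\end{enumerate}
\end{theorem}

For $\gamma=0$, an equilibrium exists for all $N$ and $T$. Thus an arbitrarily small aversion to aggregate risk is enough for $(ii)$.

\begin{proof}
The criterion $NJ^N$ is that of Section \ref{sec:one}, with an $N$-dimensional Brownian motion, $G(m)=m^2/2$ and data $(Nf(\bar X_T),\sqrt{\gamma N}k(\bar X_T))$. For this problem, the limit \eqref{eq:limit} is a sum over the coordinates. Unilateral and joint deviations therefore lead to the same condition $\alpha=Z$, and Theorem \ref{thm:lin} applies. Up to a constant factor, its martingale is $\psi_N(t,\bar X_t)$, where
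\[
\psi_N(t,x)\coloneqq\E\Big[\exp\big(Nf(\xi)+\i\sqrt{\gamma N}k(\xi)\big)\Big],\qquad\xi\sim\mathcal N\big(x,(T-t)/N\big).
\]

\textbf{Step 1: before the shock}

\smallskip
Let $T<T^\star$ and $\tau\coloneqq T-t$. The maximiser $y=y(t,x)$ in the definition of $V$ is unique and continuous in $(t,x)$. It satisfies $y=x+\tau f'(y)$ and $\partial_xV=f'(y)$. Substituting $\xi=y+\varepsilon v$ with $\varepsilon\coloneqq\sqrt{\tau/N}$ gives $\psi_N=\exp(NV+\i\sqrt{\gamma N}k(y))I_N$, where
\[
I_N\coloneqq\int_\R\exp\Big(-\frac{v^2}2+N\big(f(y+\varepsilon v)-f(y)-\varepsilon vf'(y)\big)+\i\sqrt{\gamma N}\big(k(y+\varepsilon v)-k(y)\big)\Big)\frac{\d v}{\sqrt{2\pi}}.
\]
The modulus of the exponential is at most $\exp(-(1-T/T^\star)v^2/2)$. By Taylor's formula, uniformly in $(t,x)$,
\[
I_N-\lambda^{-1/2}\exp\big(-\gamma\tau k'(y)^2/(2\lambda)\big)\longrightarrow0,\qquad\lambda\coloneqq1-\tau f''(y),
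\]
and $\lambda$ stays in a compact subset of $(0,\infty)$. For large $N$, $I_N$ thus stays in a fixed compact subset of the open right half-plane. Moreover $I_N=1$ at $t=T$. So $NV+\i\sqrt{\gamma N}k(y)+\log I_N$ is a continuous logarithm of $\psi_N$ with the required terminal value.

Theorem \ref{thm:lin} gives a unique equilibrium, with $NJ^N=NV+\log|I_N|$ and $\alpha^{N,i}=N^{-1}\re(\partial_x\psi_N/\psi_N)$. Differentiating $\psi_N$ in $x$ inserts the factor $Nf'(\xi)+\i\sqrt{\gamma N}k'(\xi)=Nf'(y)+O(\sqrt N(1+|v|))$ in the integral. This proves $(i)$.

\medskip
\textbf{Step 2: the shock layer}

\smallskip
Let $T>T^\star$. By Sard's theorem, we can choose $\tau\in(T^\star,T)$ such that $1/\tau$ is not a critical value of $f''$. The function $f(y)-y^2/(2\tau)$ is not concave, and it decays quadratically. A supporting line of its concave envelope therefore touches it at two points at least. So there is $x_\star$ such that $S(y)\coloneqq f(y)-(y-x_\star)^2/(2\tau)$ has several global maximisers. Each of them is non-degenerate, since otherwise $S''=S'''=0$ there and $1/\tau$ would be a critical value of $f''$. They thus form a finite set $y_1<\dots<y_n$, with $n\geq2$ and $\lambda_j\coloneqq-S''(y_j)>0$.

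Put $t\coloneqq T-\tau$. For real $s$, $\psi_N(t,x_\star+s/N)$ is a positive multiple of the entire function
\[
F_N(s)\coloneqq\sqrt N\int_\R\exp\Big(N\big(S(y)-\max S\big)+\frac{sy}\tau+\i\sqrt{\gamma N}k(y)\Big)\d y.
\]
Suppose that equilibria exist for infinitely many $N$. Along a subsequence of these, each $\exp(\i\sqrt{\gamma N}k(y_j))$ converges to a number $\omega_j$ of modulus $1$. Laplace's method, with $y=y_j+v/\sqrt N$ near $y_j$, shows that locally uniformly in $s\in\mathbb C$
\[
F_N(s)\longrightarrow F(s)\coloneqq\sum_{j=1}^n\omega_j\sqrt{2\pi/\lambda_j}\;\e^{-\gamma k'(y_j)^2/(2\lambda_j)}\e^{sy_j/\tau}.
\]

\textbf{Step 3: the contradiction}

\smallskip
Fix $N$ in the subsequence. By Theorem \ref{thm:lin}.$(a)$, the continuity of $\psi_N$, and the full support of the law of $\bar X$ at positive times, $\psi_N$ has no zero on $[0,T]\times\R$. It thus has a continuous argument, which we normalise to equal $\sqrt{\gamma N}k$ at time $T$. Denote this argument by $\sqrt{\gamma N}m_N$. By uniqueness of continuous logarithms, $m_N(t,\bar X_t)=\E^\alpha_t[k(\bar X_T)]$. The density \eqref{eq:density} is at most $\e^{g-Y_t}$. Hence, for every $\mu\in\R$,
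\[
|m_N(t,x)-\mu|\leq\frac{\E\big[\e^{Nf(\xi)}|k(\xi)-\mu|\big]}{|\psi_N(t,x)|}.
\]
This holds first for almost every $x$, and then for all $x$ by continuity. Applying Laplace's method to the numerator, we get, for real $s$ with $F(s)\neq0$,
\[
\limsup_N\big|m_N(t,x_\star+s/N)-\mu\big|\leq\frac1{|F(s)|}\sum_{j=1}^n\sqrt{2\pi/\lambda_j}\;\e^{sy_j/\tau}|k(y_j)-\mu|.
\]
The right-hand side tends to $0$ as $s\to+\infty$ if $\mu=k(y_n)$, and as $s\to-\infty$ if $\mu=k(y_1)$. Since $k(y_n)>k(y_1)$, there is $s_0>0$ with
\[
\liminf_N\big(m_N(t,x_\star+s_0/N)-m_N(t,x_\star-s_0/N)\big)>0.
\]
The argument of $F_N$ therefore increases by at least a constant times $\sqrt N$ across $[-s_0,s_0]$.

On the other hand, take a disc containing $[-s_0,s_0]$ in its interior, with no zero of $F$ on its boundary. By Hurwitz's theorem, for large $N$ we have $F_N=P_NR_N$ on this disc. Here $P_N$ is a monic polynomial of fixed degree, and $R_N$ converges uniformly to a function without zeros. No root of $P_N$ is real, so each linear factor changes the argument by at most $\pi$ along $[-s_0,s_0]$. The contribution of $R_N$ is bounded. The change in the argument of $F_N$ is thus bounded in $N$, a contradiction.
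\end{proof}

\appendix

\section{Characterisation through BSDEs}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
$(i)$ We have $|\alpha^i|\leq|Z^i|$ and, since $H\geq0$, $0\leq c(\alpha^i)\leq Z^{i,i}\cdot\alpha^i\leq|Z^i|^2$. Let
\[
\Phi(y,m)\coloneqq\sum_{i=1}^N\big(\cosh(4y^i)-1+B|m^i|^2\big),
\]
and let $\sigma$ be the integrand of $\Phi(Y,M)$. The drift of $\Phi(Y,M)$ is
\[
\sum_{i=1}^N\Big(4\sinh(4Y^i)\big(\theta c(\alpha^i)+\tfrac12\nabla^2G(M^i)[\zeta^i]\big)+8\cosh(4Y^i)|Z^i|^2+B|\zeta^i|^2\Big)-\theta\alpha\cdot\sigma.
\]
For $B$ large, the sum is at least $|Z|^2+|\zeta|^2$ on $\{|(Y,M)|\leq R\}$. Moreover $\frac12|\sigma|^2-\theta\alpha\cdot\sigma\geq-\frac12|Z|^2$. The drift of $\e^{\Phi(Y,M)}$ is therefore at least $\frac12(|Z|^2+|\zeta|^2)$, and $\Lambda\coloneqq2(\e^\Phi-1)$ has the required properties. As $\Lambda(Y,M)$ is bounded, localisation gives the BMO bound.

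\medskip
$(ii)$ Let $\delta$ be the difference of $(Y^n,M^n)$ and $(Y^{n'},M^{n'})$. The drifts are bounded by a constant times $|Z|^2+|\zeta|^2$. By It\^o's formula for $|\delta|^2$, the squared $L^2$-distance between the integrands is at most
\[
\E|\delta_T|^2+C\,\E\bigg[\sup_{t\leq T}|\delta_t|\int_0^T\big(|Z^n_s|^2+|\zeta^n_s|^2+|Z^{n'}_s|^2+|\zeta^{n'}_s|^2\big)\d s\bigg].
\]
The time integral is bounded in $L^2$ by $(i)$. The variable $\sup_t|\delta_t|$ is bounded and tends to $0$ in probability. So the whole expression tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Fix $\alpha\in\cA^N$ and a player $i$. The processes
\[
U_t\coloneqq\E^\alpha_t\bigg[g^i-G(\varphi^i)-\int_t^Tc(\alpha^i_s)\d s\bigg],\qquad M^i_t\coloneqq\E^\alpha_t[\varphi^i]
\]
are bounded. Martingale representation under $\P^\alpha$ gives $\d U=c(\alpha^i)\d t+\Gamma\cdot\d W^\alpha$ and $\d M^i=\zeta^i\d W^\alpha$. It\^o's formula for $U^2$ and $|M^i|^2$ shows that $\Gamma$ and $\zeta^i$ are in BMO. Put $Y^i\coloneqq U+G(M^i)=J^i(\alpha)$ and $Z^i\coloneqq\Gamma+(\zeta^i)^\top\nabla G(M^i)$. Then all the relations in \eqref{eq:sys} hold, except possibly $\alpha^i=\nabla H(Z^{i,i})$. Conversely, for a solution of \eqref{eq:sys}, Lemma \ref{lem:energy} gives $\alpha\in\cA^N$, and taking conditional expectations under $\P^\alpha$ shows that the solution is of this form. It remains to prove that $\alpha$ is an equilibrium if and only if $\alpha^i=\nabla H(Z^{i,i})$ for all $i$.

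\medskip
Let $\beta\in\cA$, and let $\alpha'$ be the profile with $\alpha^i$ replaced by $\beta$ on the whole of $[0,T]$. The profile $\alpha^{i,\beta,t,\ell}$ agrees with $\alpha'$ on $[t,t+\ell)$ and with $\alpha$ afterwards. Extend all integrands by $0$ after $T$, and write $\Gamma^i$ for the $i$-th block of $\Gamma$. Then
\begin{gather*}
J^i_t(\alpha^{i,\beta,t,\ell})-J^i_t(\alpha)=\E^{\alpha'}_t\bigg[\int_t^{t+\ell}\big(\Gamma^i_s\cdot(\beta_s-\alpha^i_s)-c(\beta_s)+c(\alpha^i_s)\big)\d s\bigg]+G(M^i_t+\Delta^\ell_t)-G(M^i_t),\\
\Delta^\ell_t\coloneqq\E^{\alpha'}_t\bigg[\int_t^{t+\ell}\zeta^{i,i}_s(\beta_s-\alpha^i_s)\d s\bigg],
\end{gather*}
and this formula provides a jointly measurable version in $(t,\omega)$. Both integrands are adapted and belong to $L^1(\d t\otimes\P^{\alpha'})$. For any such process $\kappa$, continuity of translations in $L^1$ and the conditional Jensen inequality show that $\ell^{-1}\E^{\alpha'}_t[\int_t^{t+\ell}\kappa_s\d s]\to\kappa_t$ in $L^1(\d t\otimes\P^{\alpha'})$. Since $G(M^i+\Delta^\ell)-G(M^i)=\nabla G(M^i)\cdot\Delta^\ell+O(|\Delta^\ell|^2)$, we obtain, in $\d t\otimes\P$-measure,
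\begin{equation}\label{eq:limit}
\frac1\ell\big(J^i_t(\alpha^{i,\beta,t,\ell})-J^i_t(\alpha)\big)\longrightarrow\big(\beta_t\cdot Z^{i,i}_t-c(\beta_t)\big)-\big(\alpha^i_t\cdot Z^{i,i}_t-c(\alpha^i_t)\big).
\end{equation}
If $\alpha^i=\nabla H(Z^{i,i})$, the limit is non-positive for every $\beta$. Conversely, suppose that it is non-positive for every $\beta$. Letting $\beta$ run through the constants in a countable dense subset of $A$ shows that $\alpha^i=\nabla H(Z^{i,i})$.
\end{proof}

\section{An auxiliary result}\label{app:B}

\begin{lemma}\label{lem:second}
Let $N=1$, $A=\R^d$ and $|\varphi|\leq R$. For $j\in\{0,1\}$, let $\alpha^j\in\cA$, let $\Q_j\coloneqq\P^{\alpha^j}$ have density $q^j$, and let $\zeta^j$ be the integrand of $M^j_t\coloneqq\E^{\Q_j}_t[\varphi]$. Then
\[
\bigg|(\E^{\Q_1}-\E^{\Q_0})\bigg[\int_0^T\big(|\zeta^1_s|^2-|\zeta^0_s|^2\big)\d s\bigg]\bigg|\leq16R^2\,\E\big[(q^1-q^0)\log(q^1/q^0)\big].
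\]
\end{lemma}

\begin{proof}
For $u\in[0,1]$, let $\Q_u$ have density $q^u\coloneqq(1-u)q^0+uq^1$. Put $M^u_t\coloneqq\E^{\Q_u}_t[\varphi]$ and $p_t\coloneqq u\E_t[q^1]/\E_t[q^u]\in[0,1]$. Then $M^u=(1-p)M^0+pM^1$, and its integrand is
\[
\zeta^u=(1-p)\zeta^0+p\zeta^1+p(1-p)(M^1-M^0)(\alpha^1-\alpha^0)^\top.
\]
We have $\partial_up=p(1-p)/(u(1-u))$. By dominated convergence, $F(u)\coloneqq(\E^{\Q_1}-\E^{\Q_0})[\int_0^T|\zeta^u_s|^2\d s]$ is continuous on $[0,1]$ and differentiable on $(0,1)$.

Fix $u\in(0,1)$. Let $\lambda\coloneqq(q^1-q^0)/q^u$, which is bounded and centred under $\Q_u$, and let $\lambda_t\coloneqq\E^{\Q_u}_t[\lambda]$. Below, $\|\cdot\|$ is the norm of $L^2(\Q_u)$ or of $L^2(\d t\otimes\Q_u)$. We have
\[
F'(u)=2\,\E^{\Q_u}\bigg[\int_0^T\lambda_s\,\zeta^u_s\cdot\partial_u\zeta^u_s\,\d s\bigg].
\]
Since $\E^{\Q_u}_\tau[\int_\tau^T|\zeta^u_s|^2\d s]\leq R^2$ for all stopping times $\tau$, Fubini's theorem applied to the running maximum of $\lambda_\cdot^2$, followed by Doob's inequality, gives $\|\lambda_\cdot\zeta^u\|\leq R\|\sup_t|\lambda_t|\|\leq2R\|\lambda\|$.

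Next, $\partial_u\zeta^u$ is the integrand of $\partial_uM^u_t=\E^{\Q_u}_t[\varphi\lambda]-M^u_t\lambda_t$. By the product rule, it is a sum of three terms, whose norms are at most $R\|\lambda\|$, $R\|\lambda\|$ and $2R\|\lambda\|$. Hence $|F'(u)|\leq16R^2\|\lambda\|^2=16R^2\,\E[(q^1-q^0)^2/q^u]$. Integrating over $u\in(0,1)$ gives the result.
\end{proof}

\end{document}
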